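\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{conj}[definition]{Conjecture}

\newcommand{\cN}{\mathcal N}

\title{Few disjoint perfect matchings in highly edge-connected regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(t,r)$ be the largest $s$ such that all $t$-edge-connected $r$-graphs have $s$ pairwise disjoint perfect matchings. Ma, Mattiolo, Steffen and Wolf \cite{MMSW2} showed that $m(2l,r)\le 3l-6$ for $l\ge3$, and conjectured that $m(2l,r)\le l-1$ whenever $l\ge 2$ and $r\ge 2l$. This was known only for $l=2$. We prove the conjecture for every $l\ge3$ and every $r\ge 3l-2$, and we settle the case $l=3$ completely. We also show that $m(2l,r)\le \frac12(5l-r-1)$ for $\frac73l+1\le r\le 3l-3$. The graphs are glued together from small graphs to which copies of perfect matchings have been added.
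\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For a graph $G$ and $X\subseteq V(G)$, we write $\partial_G(X)$ for the set of edges between $X$ and $V(G)\setminus X$. An $r$-regular graph $G$ is called an $r$-graph if $|\partial_G(X)|\ge r$ whenever $|X|$ is odd. In particular, an $r$-graph has even order. An $s$-PDPM of $G$ is a set of $s$ pairwise disjoint perfect matchings of $G$. An $r$-graph is class $1$ if it has an $r$-PDPM, and class $2$ otherwise.

Every $r$-graph has a perfect matching \cite{Seymour}. Rizzi \cite{Rizzi} showed that it need not have two disjoint ones. His graphs have edge-cuts of size $4$, which raises the question of how much is gained by higher edge-connectivity. Following \cite{MMSW2}, let
$$m(t,r):=\max\{s\colon \text{every $t$-edge-connected $r$-graph has an $s$-PDPM}\}.$$
The edge-connectivity of an $r$-graph is even or equal to $r$, and we consider the case $t=2l$.

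\begin{teo}[\cite{Rizzi}]\label{teo:Rizzi}
For every $r\ge4$, $m(4,r)=1$.
\end{teo}

Thomassen \cite{Thomassen} asked whether $r$-edge-connected $r$-graphs always have an $(r-2)$-PDPM, and conjectured that $m(r,r)\ge2$ for large $r$. In \cite{MS2} and \cite{MMSW1} it is shown that $m(r,r)\le r-3$ for even $r\ge 4$. The following bound does not depend on the degree.

\begin{teo}[\cite{MMSW2}]\label{teo:3l-6}
For every $l\ge3$ and $r\ge 2l$, $m(2l,r)\le 3l-6$.
\end{teo}

This is smaller than $r-2$ precisely when $r\ge3l-3$. The same paper proposes a much stronger extension of Theorem \ref{teo:Rizzi}.

\begin{conj}[\cite{MMSW2}]\label{conj:main}
If $l\ge2$ and $r\ge2l$, then $m(2l,r)\le l-1$.
\end{conj}

To our knowledge, no case of Conjecture \ref{conj:main} with $l\ge3$ has been established before. In Section \ref{sec:bounds} we prove it for all $l\ge3$ and all $r\ge3l-2$. The same construction gives $m(2l,r)\le\frac12(5l-r-1)$ for $\frac73l+1\le r\le 3l-3$. In Section \ref{sec:six} we show that $m(6,6)\le2$, which completes the case $l=3$. We do not decide the conjecture for $l\ge4$ and $2l\le r\le 3l-3$.

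It is observed in \cite{MMSW2} that a bound $m(2l,3l)\ge l$ would provide every bridgeless cubic graph with $l$ perfect matchings having empty intersection. Our result shows that this bound fails for every $l$.

We follow the method used by Mattiolo and Steffen \cite{MS} to obtain class $2$ regular graphs with small circular flow number. They take Petersen graphs with added copies of perfect matchings and glue them along even cuts. A parity argument then passes an edge-coloring of the whole graph to one of the pieces. Related constructions appear in \cite{Rizzi,MS2,MMSW1,MMSW2}. In particular, it is shown in \cite{MMSW2} that one Petersen piece prevents disjoint perfect matchings from using all of $l$ parallel edges.

The new point is that this loss of one edge can be amplified. We use two kinds of pieces. The first increases the number of parallel edges by one and keeps the bound on how many of them are used. The second removes the extra edge again and lowers the bound by one. Alternating between them makes the bound negative.

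\section{Upper bounds for $m(2l,r)$}\label{sec:bounds}

Fix integers $l\ge2$, $r\ge2l$ and $s\ge1$. A graph is \emph{admissible} if it is a $2l$-edge-connected $r$-graph. For $1\le t\le r-1$, a \emph{$t$-bundle} is a set of $t$ edges having the same two ends. If $\cN$ is an $s$-PDPM and $A$ is a bundle, then $\cN(A)$ denotes the number of edges of $A$ used by $\cN$. This is also the number of members of $\cN$ that meet $A$.

Let $G$ and $H$ be disjoint $r$-graphs. Let $A$ be a $t$-bundle of $G$ with ends $u,v$, and let $B$ be an $(r-t)$-bundle of $H$ with ends $x,y$. The graph $(G,A)\oplus(H,B)$ is obtained from $G-A$ and $H-B$ by identifying $u$ with $x$ and $v$ with $y$. This operation and the next lemma are taken from Section 2 of \cite{MMSW2}.

\begin{lem}[\cite{MMSW2}]\label{lem:sum}
If $G$ and $H$ are admissible, then $(G,A)\oplus(H,B)$ is admissible.
\end{lem}

We need the parity argument of \cite{MMSW2} in the following form.

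\begin{lem}\label{lem:parity}
Let $\cN$ be an $s$-PDPM of $(G,A)\oplus(H,B)$. Then there are $s$-PDPMs $\cN_G$ of $G$ and $\cN_H$ of $H$ such that
$$\cN_G(A)+\cN_H(B)=s.$$
Moreover, $\cN_G$ uses the same edges of $G-A$ as $\cN$, and $\cN_H$ uses the same edges of $H-B$ as $\cN$.
\end{lem}

\begin{proof}
Let $M\in\cN$. The matching $M\cap E(G)$ covers $V(G)\setminus\{u,v\}$, which has even cardinality. Hence it covers both of $u,v$ or neither.

In the first case, $M\cap E(G)$ is a perfect matching of $G$, and $M\cap E(H)$ is a perfect matching of $H-\{x,y\}$. Such a matching $M$ contains one of the $r-t$ edges of $G-A$ at $u$. So this case occurs at most $|B|$ times, and we can complete the corresponding matchings of $H$ with distinct edges of $B$.

In the second case the roles of $G$ and $H$ are exchanged, and we complete the matchings of $G$ with distinct edges of $A$. Each member of $\cN$ receives exactly one edge of $A\cup B$, and the statement follows.
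\end{proof}

\begin{definition}
A \emph{$(t,k)$-block} is a pair $(H,B)$, where $H$ is an admissible graph and $B$ is an $(r-t)$-bundle of $H$, such that $\cN(B)\ge s-k$ for every $s$-PDPM $\cN$ of $H$.
\end{definition}

Here $k$ may be any integer. If $(H,B)$ is a $(t,-1)$-block, then $H$ has no $s$-PDPM. Our aim is to construct such a block.

Let $A$ be a $t$-bundle of an admissible graph $G$. We use $\oplus$ in two ways.

\begin{itemize}
\item To \emph{insert} a $(t,k)$-block $(H,B)$ at $A$ is to form $(G,A)\oplus(H,B)$. By Lemma \ref{lem:parity}, every $s$-PDPM $\cN$ of this graph induces an $s$-PDPM $\cN_G$ of $G$ with
\begin{equation}\label{eq:insert}
\cN_G(A)\le k.
\end{equation}

\item Suppose that $l\le t\le r-l$. Let $C$ be the circuit of length $4$ whose edges have multiplicities $t,r-t,t,r-t$, in this order. Its edge-cuts have sizes $r$, $2t$, $2(r-t)$ and $2r$, so $C$ is admissible. Let $D$ and $A^*$ be two opposite $(r-t)$-bundles of $C$. To \emph{subdivide} $A$ is to form $(G,A)\oplus(C,D)$. A perfect matching of $C$ meets $D$ if and only if it meets $A^*$. Thus every $s$-PDPM $\cN$ of the new graph induces an $s$-PDPM $\cN_G$ of $G$ with
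\begin{equation}\label{eq:subdivide}
\cN_G(A)+\cN(A^*)=s.
\end{equation}
\end{itemize}

Both operations give admissible graphs by Lemma \ref{lem:sum}. A bundle of $G$ that is disjoint from $A$ remains a bundle, and $\cN$ and $\cN_G$ use the same edges of it. Therefore we may apply the operations successively to disjoint bundles, and the resulting relations (\ref{eq:insert}) and (\ref{eq:subdivide}) hold simultaneously.

\subsection{Blocks from the Petersen graph}

The Petersen graph $P$ has exactly six perfect matchings $M_1,\dots,M_6$. Any two of them share exactly one edge, and every edge lies in exactly two of them. For non-negative integers $n_1,\dots,n_6$, let $P(n_1,\dots,n_6)$ be the graph $P+\sum_i n_iM_i$, obtained by adding $n_i$ copies of $M_i$ to $P$ for each $i$. For $h\neq i$, let $B_{hi}$ be the bundle consisting of the common edge of $M_h$ and $M_i$ and all its copies. Then $|B_{hi}|=n_h+n_i+1$.

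\begin{lem}[\cite{MMSW2}]\label{lem:Petersen}
If $n_1+\dots+n_6=r-3$, then $P(n_1,\dots,n_6)$ is an $r$-graph with edge-connectivity $\min\{r,2r-2\mu\}$, where $\mu=\max_{h\ne i}|B_{hi}|$. In particular, it is admissible if $\mu\le r-l$.
\end{lem}

Given an $s$-PDPM $\cN$ of $P(n_1,\dots,n_6)$, let $x_i$ be the number of its members that are copies of $M_i$. Then
\begin{equation}\label{eq:types}
\cN(B_{hi})=x_h+x_i\le n_h+n_i+1,\qquad \cN(B_{56})=s-(x_1+x_2+x_3+x_4).
\end{equation}

Our first block is essentially contained in \cite{MMSW2}. We include the short proof.

\begin{lem}\label{lem:start}
There is an $(l,l-1)$-block.
\end{lem}

\begin{proof}
Let
$$n_1=\Bigl\lceil\frac{l-2}2\Bigr\rceil,\quad n_2=\Bigl\lfloor\frac{l-2}2\Bigr\rfloor,\quad n_3=n_4=0,\quad n_5=\Bigl\lceil\frac{r-l-1}2\Bigr\rceil,\quad n_6=\Bigl\lfloor\frac{r-l-1}2\Bigr\rfloor,$$
and let $H=P(n_1,\dots,n_6)$. These numbers add up to $r-3$. Since $r\ge2l$, we have $n_6\ge n_1$. So $B_{56}$ is a largest bundle, and it has $r-l$ edges. By Lemma \ref{lem:Petersen}, $H$ is admissible.

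Suppose that some $s$-PDPM of $H$ satisfies $x_1+x_2+x_3+x_4\ge l$. Then (\ref{eq:types}) forces $x_1+x_2=n_1+n_2+1$ and $x_3+x_4=n_3+n_4+1$. Hence there are $h\in\{1,2\}$ and $i\in\{3,4\}$ with $x_h>n_h$ and $x_i>n_i$. This contradicts (\ref{eq:types}) for $B_{hi}$. Thus $(H,B_{56})$ is an $(l,l-1)$-block.
\end{proof}

The main case of the next lemma is $j=0$, where an $(l,k)$-block is turned into an $(l+1,k)$-block. The Petersen graph then carries copies of only three perfect matchings, as in the proof of Theorem \ref{teo:3l-6}. The difference is that we insert the previously constructed block at three of its bundles.

\begin{lem}\label{lem:up}
Let $j$ be an integer with $0\le j\le l-1$ and
$$r\ge\max\{3l-4j-2,\;2l+2j+1\}.$$
If there is an $(l,k)$-block, then there is an $(l+2j+1,\,k+2j)$-block.
\end{lem}

\begin{proof}
Let $q=r-l-2j-2$, and note that $q\ge l-1$. Let $G=P(n_1,\dots,n_6)$, where
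$$n_1=l-j-1,\qquad n_2=n_3=n_4=j,\qquad n_5=\lceil q/2\rceil,\qquad n_6=\lfloor q/2\rfloor.$$
These numbers add up to $r-3$. For distinct $h,i\in\{2,3,4\}$ we have
$$|B_{1i}|=l,\qquad |B_{hi}|=2j+1,\qquad |B_{i6}|\le|B_{i5}|\le j+q+1,\qquad |B_{56}|=q+1,$$
and all these values are at most $r-l$. The inequality $r\ge3l-4j-2$ gives $n_6\ge l-3j-2$. Hence
$$|B_{16}|\le|B_{15}|=l-j+q-n_6\le r-l.$$
By Lemma \ref{lem:Petersen}, $G$ is admissible.

Let $H$ be obtained from $G$ by inserting a copy of the $(l,k)$-block at each of $B_{12}$, $B_{13}$ and $B_{14}$. Let $\cN$ be an $s$-PDPM of $H$. By (\ref{eq:insert}), the induced $s$-PDPM of $G$ satisfies $x_1+x_i\le k$ for $i\in\{2,3,4\}$.

We may assume that $x_2\ge x_3\ge x_4$. Since $x_2+x_3\le2j+1$, we get $x_4\le x_3\le j$. Therefore
$$(x_1+x_2)+x_3+x_4\le k+2j,$$
and $\cN(B_{56})\ge s-(k+2j)$ by (\ref{eq:types}). As $|B_{56}|=r-(l+2j+1)$, the pair $(H,B_{56})$ is the required block.
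\end{proof}

\subsection{Lowering the bound of a block}

\subsubsection*{Construction of $Q_t$}

Let $t$ be an integer with
\begin{equation}\label{eq:range}
\max\{2,l-1\}\le t\le r-l-1,
\end{equation}
and let $n=r-t$. On the vertex set $\{b_0,a_1,b_1,\dots,a_n,b_n,a_{n+1}\}$ consider the perfect matchings
\begin{align*}
F_0&=\{b_ha_{h+1}\colon 0\le h\le n\},\\
F_i&=\{b_0b_i,\ a_ia_{n+1}\}\cup\{a_hb_h\colon 1\le h\le n,\ h\ne i\}\qquad(1\le i\le n).
\end{align*}
The graph $Q_t$ consists of $t$ copies of $F_0$ and one copy of each of $F_1,\dots,F_n$. Thus it is the path $b_0a_1b_1\dots a_nb_na_{n+1}$, with multiplicities alternating between $t$ and $n-1$, together with the simple edges $b_0b_i$ and $a_ia_{n+1}$ for $1\le i\le n$.

Let $A$ be the $t$-bundle with ends $b_0,a_1$. For $1\le i\le n$, let $E_i$ be the $(n-1)$-bundle with ends $a_i,b_i$. The following lemma is a direct check of edge-cuts, which is carried out in the appendix.

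\begin{lem}\label{lem:Qconn}
The graph $Q_t$ is admissible.
\end{lem}

\begin{lem}\label{lem:Qmatch}
Let $M$ be a perfect matching of $Q_t$. If $M$ meets $A$, then it avoids all of $E_1,\dots,E_n$. If $M$ avoids $A$, then it avoids at least one of $E_1,\dots,E_n$.
\end{lem}

\begin{proof}
The sets $\{a_1,\dots,a_{n+1}\}$ and $\{b_0,\dots,b_n\}$ have the same size. So $M$ has equally many edges inside each of them. All edges inside the second set are incident with $b_0$. Hence, if $M$ meets $A$, it has no edge inside either set. It is then a perfect matching of the path, that is, a copy of $F_0$.

If $M$ avoids $A$, then it contains $b_0b_i$ for some $i$, and so it avoids $E_i$.
\end{proof}

\begin{lem}\label{lem:down}
Let $t$ satisfy {\rm(\ref{eq:range})}, and suppose that there is a $(t+1,k)$-block with $k<s$.
\begin{itemize}
\item[i.] There is an admissible graph $R$ with a $t$-bundle $A$ such that $\cN(A)\le k-1$ for every $s$-PDPM $\cN$ of $R$.
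\item[ii.] If $t\ge l$, then there is a $(t,k-1)$-block.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{eq:range}), the number $|E_i|=r-t-1$ lies between $l$ and $r-l$. Let $R$ be obtained from $Q_t$ by subdividing every $E_i$ and then inserting a copy of the $(t+1,k)$-block at every $E_i^*$. The graph $R$ is admissible.

Let $\cN$ be an $s$-PDPM of $R$. By (\ref{eq:insert}) and (\ref{eq:subdivide}), it induces an $s$-PDPM $\cN'$ of $Q_t$ with $\cN'(A)=\cN(A)$ and $\cN'(E_i)\ge s-k$ for all $i$. In other words, each $E_i$ is avoided by at most $k$ members of $\cN'$.

Since $k<s$, some $M\in\cN'$ meets $E_1$. By Lemma \ref{lem:Qmatch}, $M$ avoids $A$, and hence it avoids some $E_i$. By the same lemma, this bundle $E_i$ is also avoided by each of the $\cN(A)$ members of $\cN'$ that meet $A$. Thus $\cN(A)+1\le k$, which proves (i).

If $t\ge l$, then we can subdivide $A$ in $R$. Let $H$ be the resulting graph. By (i) and (\ref{eq:subdivide}), $(H,A^*)$ is a $(t,k-1)$-block.
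\end{proof}

We now combine the two constructions.

\begin{teo}\label{teo:main}
Let $l\ge2$, $0\le j\le l-1$ and $r\ge\max\{3l-4j-2,\;2l+2j+1\}$. There is a $2l$-edge-connected $r$-graph without $l+2j$ pairwise disjoint perfect matchings.
\end{teo}

\begin{proof}
Let $s=l+2j$. Suppose that there is an $(l,k)$-block with $k\le l-1$. By Lemma \ref{lem:up}, there is an $(l+2j+1,k+2j)$-block, and $k+2j<s$.

Every $t$ with $l\le t\le l+2j$ satisfies (\ref{eq:range}), because $r\ge2l+2j+1$. So we can apply Lemma \ref{lem:down}(ii) for $t=l+2j,\,l+2j-1,\dots,l$ in turn. Each of these $2j+1$ steps lowers both parameters by one. We end with an $(l,k-1)$-block.

Start with the $(l,l-1)$-block of Lemma \ref{lem:start} and repeat this procedure $l$ times. The result is an $(l,-1)$-block. Its graph is admissible and has no $s$-PDPM.
\end{proof}

\begin{cor}\label{cor:main}
For every $l\ge3$ and every $r\ge3l-2$, $m(2l,r)\le l-1$.
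\end{cor}

\begin{proof}
Since $3l-2\ge 2l+1$, Theorem \ref{teo:main} applies with $j=0$.
\end{proof}

\begin{cor}
If $\frac73l+1\le r\le3l-3$, then $m(2l,r)\le\frac12(5l-r-1)$.
\end{cor}

\begin{proof}
Let $j=\lceil(3l-2-r)/4\rceil$. Then $3l-2-r\le4j\le3l+1-r$. In particular, $1\le j\le l-1$ and
$$2l+2j+1\le\tfrac12(7l+3-r)\le r.$$
Theorem \ref{teo:main} gives $m(2l,r)\le l+2j-1\le\frac12(5l-r-1)$.
\end{proof}

\section{Conjecture \ref{conj:main} for $6$-edge-connected graphs}\label{sec:six}

For $l=3$, the only degree not covered by Corollary \ref{cor:main} is $r=6$. In this section $l=s=3$ and $r=6$.

Let $G$ and $H$ be disjoint $6$-regular graphs, and let $u\in V(G)$ and $w\in V(H)$. To \emph{replace $u$ by $(H,w)$}, choose a bijection between the edges at $u$ and the edges at $w$, delete $u$ and $w$, and merge each pair of corresponding edges into one edge. We identify a new edge with both edges it arises from. A perfect matching that contains exactly one new edge induces perfect matchings of $G$ and of $H$. Disjoint matchings of this kind induce disjoint matchings.

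\begin{lem}[\cite{MMSW1}]\label{lem:replace}
If $G$ and $H$ are $6$-regular and $6$-edge-connected, then so is every graph obtained from $G$ by replacing $u$ by $(H,w)$.
\end{lem}

By Lemma \ref{lem:start}, there is a $(3,2)$-block. Lemma \ref{lem:down}(i) with $t=2$ therefore gives a $6$-edge-connected $6$-graph $R$ with a $2$-bundle $A$ such that every $3$-PDPM of $R$ uses at most one edge of $A$. Let $w$ be an end of $A$.

\subsection*{Construction of $T$}

The Heawood graph is the incidence graph of the seven points and seven lines of the Fano plane. It is cubic and $3$-edge-connected. Double all its edges and fix a point $z$. For each point $p\ne z$, let $L_p$ be the line through $z$ and $p$. Replace $p$ by a copy of $(R,w)$ in such a way that the two edges $pL_p$ correspond to $A$. Call the resulting graph $T$.

\subsection*{Construction of $\tilde P$}

Let $2P$ be the Petersen graph with all edges doubled. Replace every vertex of $2P$ by a copy of $(T,z)$ in such a way that pairs of parallel edges of $2P$ correspond to pairs of parallel edges at $z$. Call the resulting graph $\tilde P$.

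\begin{teo}\label{teo:six}
$\tilde P$ is a $6$-edge-connected $6$-graph without three pairwise disjoint perfect matchings.
\end{teo}

\begin{proof}
By Lemma \ref{lem:replace}, $T$ and $\tilde P$ are $6$-regular and $6$-edge-connected. Each replacement substitutes an odd number of vertices for one vertex. So both graphs have even order, and they are $6$-graphs.

We first use a counting argument as in Section 4 of \cite{MMSW1}. Let $M$ be a perfect matching of $\tilde P$, and consider a copy of $T-z$. It has odd order, and so does each of the six copies of $R-w$ inside it. Hence $M$ meets each of the seven edge-cuts around these subgraphs. The seven cuts are pairwise disjoint, and each of their edges is incident with one of the seven lines of this copy of $T-z$. Therefore $M$ meets each cut exactly once. It follows that $M$ induces perfect matchings of $2P$, of every copy of $T$, and of every copy of $R$.

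Suppose that $\tilde P$ has a $3$-PDPM. Consider a copy of $T$ and a line $L=\{z,p,q\}$. Exactly three edges at $L$ are used. By the choice of $R$, at most one of the two edges $pL$ is used, and the same holds for $qL$. So at least one of the two edges $zL$ is used.

Consequently, the induced $3$-PDPM of $2P$ uses at least one edge of every parallel pair. It uses only three edges at each vertex, so it uses exactly one edge of every pair. This gives a proper $3$-edge-coloring of the Petersen graph, a contradiction.
\end{proof}

Corollary \ref{cor:main} and Theorem \ref{teo:six} together prove Conjecture \ref{conj:main} for $l=3$.

\begin{cor}
For every $r\ge6$, $m(6,r)\le2$.
\end{cor}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Qconn}]
The edge set of $Q_t$ is a disjoint union of $t+n=r$ perfect matchings. So $Q_t$ is an $r$-graph. As $r\ge2l$, it remains to consider a non-empty proper subset $X$ of $V(Q_t)$ of even cardinality.

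Let $d=\min\{t,n-1\}$. By (\ref{eq:range}), $d\ge\max\{2,l-1\}$. Hence it suffices to show that $|\partial(X)|\ge2d+2$. Any two consecutive vertices of the path $b_0a_1b_1\dots a_nb_na_{n+1}$ are joined by at least $d$ edges. Let $c\ge1$ be the number of consecutive pairs that are separated by $X$.

If $c\ge3$, then $|\partial(X)|\ge3d\ge2d+2$.

If $c=2$, then after passing to the complement if necessary, $X$ is a subpath containing neither $b_0$ nor $a_{n+1}$. It has at least two vertices. Each of them is incident with one of the edges $b_0b_i$, $a_ia_{n+1}$, and this edge leaves $X$. So $|\partial(X)|\ge2d+2$.

If $c=1$, then we may assume that $X=\{b_0,a_1,\dots,b_{i-1},a_i\}$ with $1\le i\le n$. The cut consists of $E_i$, the edges $b_0b_h$ with $i\le h\le n$, and the edges $a_ha_{n+1}$ with $1\le h\le i$. Thus
$$|\partial(X)|=(n-1)+(n-i+1)+i=2n\ge2d+2.$$
This completes the proof.
\end{proof}

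\end{document}
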